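\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{Def}{Definition}[section]
\newtheorem{Hyps}{Assumptions}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Gij}{\Gamma_{i,j}}
\newcommand{\tpi}{\tilde\pi}
\newcommand{\Qq}{\mathcal{Q}}

\begin{document}

\title{A short existence proof for two-phase flows with capillary barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a degenerate parabolic model of two-phase flow in a medium made of
finitely many rocks, with capillary pressures connected as monotone graphs on the
interfaces. Canc\`es, Gallou\"et and Porretta proved that it has a weak solution
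in any dimension. We give a short, self-contained proof of their theorem. It uses
an implicit time discretization whose only unknown is a pressure in $H^1$ of the
whole domain, so that the interface condition and the bounds on the saturation
hold by construction. In dimension one, the same approximation gives a solution
with bounded flux, and we recover the uniqueness results as well.
\end{abstract}

\section{Presentation of the problem}

Oil migrating through a sedimentary basin can be trapped where the rock type
changes, because the capillary pressure law changes with it. This effect was
studied in \cite{vDMdN,BPvD,EEM,Can08} under restrictions on the capillary pressure
curves. Canc\`es, Gallou\"et and Porretta \cite{CGP} removed the restrictions by
extending the curves to monotone graphs; see also \cite{BLS}. Models with
convection were then treated in \cite{Can09} in dimension one, and in
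\cite{CP,BCH} in higher dimension.

The aim of this paper is to simplify the proof of the existence theorem
\cite[Theorem~3.1]{CGP}. The original proof deforms the constitutive laws until
the barriers disappear, and takes the approximate solutions and their estimates
from \cite{Can08}. It then passes to the limit by means of time translates,
Kolmogorov's criterion, Minty's trick and fractional Sobolev spaces. Here the
constitutive laws are kept, and no existence result for a parabolic problem is
used. The proof, in Section~\ref{existence}, consists of a fixed point argument,
one energy estimate and the inequality \eqref{cauchy}.

We also prove the one-dimensional theorems of \cite{CGP}. There, the flux bound
requires a second approximation, with smoothed interfaces, and classical parabolic
regularity. In Section~\ref{regularity} both are replaced by a sign argument on an
interval. Section~\ref{uniqueness} deals with uniqueness. Our theorems carry the
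same numbers as their counterparts in \cite{CGP}.

\begin{Hyps}[Geometrical assumptions]\label{geom}
The bounded domain $\Om\subset\R^d$ contains pairwise disjoint Lipschitz domains
$\Om_1,\dots,\Om_N$ whose closures cover $\overline\Om$. For $i\ne j$ we set
$\Gij=\Om\cap\partial\Om_i\cap\partial\Om_j$.
\end{Hyps}

\begin{Hyps}[Assumptions on the data]\label{data}
For each $i$:
\begin{enumerate}
\item the porosity $\phi_i$ is a positive constant;
\item the capillary pressure $\pi_i\in C^1([0,1])$ satisfies $\pi_i'>0$ on $(0,1)$;
\item the mobility $\lambda_i\in C([0,1])$ is positive on $(0,1)$, and
$\lambda_i(0)=\lambda_i(1)=0$.
\end{enumerate}
The initial saturation $u_0:\Om\to[0,1]$ is measurable.
\end{Hyps}

This covers the setting of \cite{CGP}, where the domains are polygonal and
$\lambda_i=\eta_{o,i}\eta_{w,i}/(\eta_{o,i}+\eta_{w,i})$ is built from the
mobilities of oil and water. No relation between the ranges of the $\pi_i$ is
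assumed. Define the graphs
\[
\tpi_i(0)=(-\infty,\pi_i(0)],\qquad
\tpi_i(s)=\{\pi_i(s)\}\ \text{ for }0<s<1,\qquad
\tpi_i(1)=[\pi_i(1),+\infty),
\]
and the strictly increasing $C^1$ functions
$\varphi_i(s)=\int_0^s\lambda_i\pi_i'$. Fix $T>0$, and put $\Qq=\Om\times(0,T)$ and
$\Qq_i=\Om_i\times(0,T)$. Let $u_i$ be the restriction of the oil saturation $u$
to $\Qq_i$, and ${\bf n}_i$ the outward normal to $\Om_i$. The problem is
\begin{equation}\label{P}\tag{$\mathcal P$}
\left\{\begin{array}{ll}
\phi_i\partial_tu_i=\Delta\varphi_i(u_i)&\text{in }\Qq_i,\\
\tpi_i(u_i)\cap\tpi_j(u_j)\ne\emptyset&\text{on }\Gij\times(0,T),\\
\nabla\varphi_i(u_i)\cdot{\bf n}_i+\nabla\varphi_j(u_j)\cdot{\bf n}_j=0
 &\text{on }\Gij\times(0,T),\\
\nabla\varphi_i(u_i)\cdot{\bf n}_i=0
 &\text{on }(\partial\Om_i\cap\partial\Om)\times(0,T),\\
u(\cdot,0)=u_0&\text{in }\Om.
\end{array}\right.
\end{equation}

\begin{rmk}[Origin of the ingredients]
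The inverse of $\tpi_i$ already appears in \cite[Section~2]{CGP}, and it is used in
\cite{Can09} to solve a discrete interface equation. Taking pressures as unknowns
across rock interfaces is familiar in numerical analysis; see \cite{EGHM}. The time
discretization and its energy estimate follow Alt and Luckhaus \cite{AL}.
Lemma~\ref{limit} is an elementary argument of nonlinear Aubin--Lions type;
compare \cite{AL,Mou,ACM}. A uniform flux bound for an implicit finite volume
scheme is proved in \cite{Can09}. Section~\ref{uniqueness} keeps the strategy of
\cite{CGP}, including Otto's doubling of the time variable \cite{Otto}, and only
makes it shorter and self-contained. Our contribution is the way these ideas are
combined in Section~\ref{existence}, and the proof of Lemma~\ref{maxflux}.
\end{rmk}

\begin{rmk}[Tools]
We use the Lax--Milgram lemma, the chain rule in $H^1$, and Schauder's theorem: a
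continuous map of a Banach space into itself with relatively compact range has a
fixed point. On each $\Om_i$ we use the compactness of the embedding
$H^1\subset L^2$ and the trace inequality \cite[Theorem~1.6.6]{BS}
\begin{equation}\label{trace}
\|w\|_{L^2(\partial\Om_i)}^2\le C\,\|w\|_{L^2(\Om_i)}\|w\|_{H^1(\Om_i)}
\qquad\text{for all }w\in H^1(\Om_i).
\end{equation}
\end{rmk}

\section{The notion of weak solution}\label{notion}

A symbol written without its index $i$ is understood rock by rock. For instance,
$\phi=\phi_i$ and $\varphi(u)=\varphi_i(u)$ on $\Om_i$. We denote by $J[u]$ the
vector field equal to $\nabla\varphi_i(u_i)$ on each $\Qq_i$, and call it the flux.
The following is \cite[Definition~2.1]{CGP}.

\begin{Def}[Weak solution]\label{def}
A weak solution to \eqref{P} is a function $u$ such that:
\begin{enumerate}
\item $u\in L^\infty(\Qq)$ and $0\le u\le1$;
\item $\varphi_i(u_i)\in L^2(0,T;H^1(\Om_i))$ for all $i$;
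\item $\tpi_i(u_i)\cap\tpi_j(u_j)\ne\emptyset$ a.e.\ on $\Gij\times(0,T)$, where the
trace of $u_i$ means $\varphi_i^{-1}$ of the trace of $\varphi_i(u_i)$;
\item for all $\psi\in C_c^\infty(\overline\Om\times[0,T))$,
\[
\int_\Qq\phi\,u\,\partial_t\psi+\int_\Om\phi\,u_0\,\psi(\cdot,0)
-\int_\Qq J[u]\cdot\nabla\psi=0.
\]
\end{enumerate}
\end{Def}

Point 4 holds as soon as, for a.e.\ $t$,
\begin{equation}\label{integrated}
\int_\Om\phi\,u(t)\,\chi=\int_\Om\phi\,u_0\,\chi
-\int_0^t\!\!\int_\Om J[u]\cdot\nabla\chi
\qquad\text{for all }\chi\in H^1(\Om).
\end{equation}
To see this, take $\chi=\partial_t\psi(\cdot,t)$, integrate in $t$ and apply
Fubini's theorem.

We now express everything in terms of the pressure. The inverse of the graph
$\tpi_i$ is a continuous nondecreasing \emph{function} $\theta_i:\R\to[0,1]$, so
that $q\in\tpi_i(s)$ if and only if $s=\theta_i(q)$. Set
\[
a_i=\lambda_i\circ\theta_i,\qquad F_i=\varphi_i\circ\theta_i .
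\]
The function $a_i$ is continuous, nonnegative, and zero outside
$[\pi_i(0),\pi_i(1)]$. A change of variable gives
$F_i(q)=\int_{-\infty}^qa_i$. Since $\varphi_i$ and $\varphi_j$ are injective,
\begin{equation}\label{K}
\tpi_i(s)\cap\tpi_j(s')\ne\emptyset\iff
(\varphi_i(s),\varphi_j(s'))\in K_{i,j}:=\{(F_i(q),F_j(q)):q\in\R\}.
\end{equation}
The set $K_{i,j}$ is compact, because $F_i$ and $F_j$ are continuous and are
constant near $-\infty$ and near $+\infty$.

\begin{lem}\label{param}
If $p\in L^2(0,T;H^1(\Om))$, then $u=\theta(p)$ satisfies points 1--3 of
Definition~\ref{def}, and $J[u]=a(p)\nabla p$.
\end{lem}

\begin{proof}
On $\Qq_i$ we have $\varphi_i(u)=F_i(p)$, where $F_i$ is $C^1$ with bounded
derivative $a_i$. Hence $F_i(p)$ lies in $L^2(0,T;H^1(\Om_i))$, its gradient is
$a_i(p)\nabla p$, and its trace is $F_i$ of the trace of $p$. The two traces of $p$
on $\Gij$ coincide, so point 3 follows from \eqref{K}.
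\end{proof}

\section{Existence of a weak solution}\label{existence}

Put $\Lambda=\max_i\|\lambda_i\|_\infty$ and
$C_0=\sum_i\phi_i|\Om_i|\,\|\pi_i\|_{L^1(0,1)}$.

\begin{thm}[Existence of a weak solution]\label{thm_existence}
Under Assumptions~\ref{geom} and~\ref{data}, problem \eqref{P} has a weak solution
$u$ such that $\|J[u]\|_{L^2(\Qq)}^2\le\Lambda C_0$.
\end{thm}

We first show that points 1--3 of the definition are stable under weak limits.

\begin{lem}\label{limit}
Let the functions $u_n$ satisfy points 1--3 of Definition~\ref{def}. Assume that
$J[u_n]$ is bounded in $L^2(\Qq)^d$, and that $u_n(t)\rightharpoonup u(t)$ in
$L^2(\Om)$ for every $t\in(0,T)$. Then $u$ satisfies points 1--3, and
$J[u_n]\rightharpoonup J[u]$ in $L^2(\Qq)^d$.
\end{lem}

\begin{proof}
Fix $i$ and let $V=H^1(\Om_i)$. The functions $w_n=\varphi_i(u_n)$ are bounded in
$L^2(0,T;V)$. The embedding $L^2(\Om_i)\subset V'$ is compact, being the adjoint of
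$V\subset L^2(\Om_i)$. So $u_n(t)$ converges strongly in $V'$ for every $t$, and
$(u_n)$ is a Cauchy sequence in $L^2(0,T;V')$ by dominated convergence. Since
$\varphi_i$ is increasing and Lipschitz, with constant $L$ say,
\begin{equation}\label{cauchy}
\begin{aligned}
\|w_n-w_m\|_{L^2(\Qq_i)}^2&\le L\int_{\Qq_i}(u_n-u_m)(w_n-w_m)\\
&\le L\,\|u_n-u_m\|_{L^2(0,T;V')}\,\|w_n-w_m\|_{L^2(0,T;V)}\longrightarrow0 .
\end{aligned}
\end{equation}
Thus $w_n$ converges to some $w$, strongly in $L^2(\Qq_i)$ and weakly in
$L^2(0,T;V)$. As $\varphi_i^{-1}$ is continuous and bounded,
$u_n\to\varphi_i^{-1}(w)$ in $L^2(\Qq_i)$, so $w=\varphi_i(u)$. This proves points 1
and 2 and the convergence of the fluxes. By \eqref{trace} and the Cauchy--Schwarz
inequality, the traces of $w_n$ converge to that of $w$ in
$L^2(\partial\Om_i\times(0,T))$. Point 3 now follows from \eqref{K}, since
$K_{i,j}$ is closed.
\end{proof}

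\begin{proof}[Proof of Theorem~\ref{thm_existence}]
\emph{Step 1: the approximate problem.} Let $h=T/n$ and $p^0=\pi(u_0)$. Of this
choice we use only the following properties:
\begin{equation}\label{init}
|p^0|\le R\ \text{ with $R$ independent of $h$},\qquad
\theta(p^0)\to u_0\ \text{ in $L^2(\Om)$ as }h\to0 .
\end{equation}
Write $b(p)=\phi\,\theta(p)+hp$. For $k=1,\dots,n$ we look for $p^k\in H^1(\Om)$
such that
\begin{equation}\label{scheme}
\int_\Om\big(b(p^k)-b(p^{k-1})\big)\chi+h\int_\Om J^k\cdot\nabla\chi=0
\quad\forall\chi\in H^1(\Om),\qquad J^k:=(a(p^k)+h)\nabla p^k .
\end{equation}
Given $p^{k-1}$ and $r\in L^2(\Om)$, the Lax--Milgram lemma provides a unique
$p=S(r)\in H^1(\Om)$ with
\[
h\int_\Om\big(p\chi+(a(r)+h)\nabla p\cdot\nabla\chi\big)
=\int_\Om\big(b(p^{k-1})-\phi\,\theta(r)\big)\chi\qquad\forall\chi\in H^1(\Om).
\]
Since $0\le\theta\le1$, the range of $S$ is bounded in $H^1(\Om)$, hence relatively
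compact in $L^2(\Om)$. If $r_m\to r$ in $L^2$, then $\theta(r_m)\to\theta(r)$ and
$a(r_m)\nabla\chi\to a(r)\nabla\chi$ in $L^2$, so every weak $H^1$ cluster point of
$S(r_m)$ equals $S(r)$. Thus $S$ is continuous on $L^2(\Om)$. By Schauder's theorem
it has a fixed point, which is a solution $p^k$ of \eqref{scheme}.

\smallskip
\emph{Step 2: the energy estimate.} The function $\Pi_i(s)=\int_0^s\pi_i$ is convex
on $[0,1]$, with subdifferential $\tpi_i$. Hence, for all $q,q'\in\R$,
\[
\big(b(q)-b(q')\big)\,q\ \ge\ E(q)-E(q'),\qquad\text{where }
E(q)=\phi\,\Pi(\theta(q))+\tfrac h2q^2 .
\]
Take $\chi=p^k$ in \eqref{scheme} and sum over $k\le m$. The oscillation of $\Pi_i$
is at most $\|\pi_i\|_{L^1(0,1)}$, so for every $m\le n$,
\[
\frac h2\int_\Om|p^m|^2+\sum_{k=1}^mh\int_\Om(a(p^k)+h)|\nabla p^k|^2
\le C_h:=C_0+\frac h2R^2|\Om| .
\]
For $t\in((k-1)h,kh]$ set $p_h(t)=p^k$, $J_h(t)=J^k$ and $t_h=kh$. The estimate
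gives
\begin{equation}\label{bounds}
\|J_h\|_{L^2(\Qq)}^2\le(\Lambda+h)C_h,\qquad
\|h\nabla p_h\|_{L^2(\Qq)}^2\le hC_h,\qquad
\|hp_h(t)\|_{L^2(\Om)}^2\le2hC_h .
\end{equation}

\smallskip
\emph{Step 3: the limit.} Choose a sequence $h\to0$ along which
$J_h\rightharpoonup J$ in $L^2(\Qq)^d$. Then $\|J\|_{L^2(\Qq)}^2\le\Lambda C_0$. By
Lemma~\ref{param} and \eqref{bounds}, the function $u_h=\theta(p_h)$ satisfies
points 1--3, and
\[
J[u_h]=J_h-h\nabla p_h\rightharpoonup J .
\]
Summing \eqref{scheme} over $k\le t_h/h$ yields, for every $t\in(0,T]$ and
$\chi\in H^1(\Om)$,
\[
\int_\Om\phi\,u_h(t)\,\chi
=\int_\Om\big(b(p^0)-hp_h(t)\big)\chi-\int_0^{t_h}\!\!\int_\Om J_h\cdot\nabla\chi
\ \longrightarrow\ \int_\Om\phi\,u_0\,\chi-\int_0^t\!\!\int_\Om J\cdot\nabla\chi ,
\]
by \eqref{init} and \eqref{bounds}. Since $0\le u_h\le1$ and $H^1(\Om)$ is dense in
$L^2(\Om)$, it follows that $u_h(t)$ has a weak limit $u(t)$ in $L^2(\Om)$ for every
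$t$. By Lemma~\ref{limit}, $u$ satisfies points 1--3 and $J=J[u]$. The last display
then gives \eqref{integrated}, and hence point 4.
\end{proof}

\section{A regularity result}\label{regularity}

From now on $d=1$. We write $\Om_i=(x_{i-1},x_i)$ with $x_0<\dots<x_N$, and
$\Gamma=\{x_1,\dots,x_{N-1}\}$. A \emph{bounded flux solution} is a weak solution
with $J[u]\in L^\infty(\Qq)$. We call $u_0:\Om\to[0,1]$ \emph{regular} if
$\varphi_i(u_0)\in W^{1,\infty}(\Om_i)$ for all $i$ and there are numbers
\[
q_i\in\tpi_i(u_0(x_i^-))\cap\tpi_{i+1}(u_0(x_i^+)),\qquad 1\le i<N .
\]

\begin{thm}[Existence of a bounded flux solution]\label{thm_regularity}
If $u_0$ is regular, the solution in Theorem~\ref{thm_existence} can be chosen so
that
\[
\|J[u]\|_{L^\infty(\Qq)}\le\max_i\|\partial_x\varphi_i(u_0)\|_{L^\infty(\Om_i)} .
\]
\end{thm}

We keep the scheme \eqref{scheme} and change only $p^0$. The function
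$G_i(p)=F_i(p)+hp$ is an increasing bi-Lipschitz bijection of $\R$, and
$J^k=\partial_xG_i(p^k)$ on $\Om_i$. When $p^0\in H^1(\Om)$, we define $J^0$ by the
same formula.

\begin{lem}\label{maxflux}
If $p^0\in H^1(\Om)$ and $|J^0|\le M$ a.e., then $|J^k|\le M$ for all $k\ge1$.
\end{lem}

\begin{proof}
Assume that $|J^{k-1}|\le M$ a.e. Equation \eqref{scheme} says that
$J^k\in H^1_0(\Om)$ and $h\,\partial_xJ^k=b(p^k)-b(p^{k-1})$. Thus $\partial_xJ^k$
has the sign of the continuous function $e=p^k-p^{k-1}$.

Suppose that the open set $\{J^k>M\}$ is not empty, and let $I$ be one of its
components. Then $J^k=M$ at both ends of $I$. So $e$ is positive at some point of
$I$ to the left of a maximum point of $J^k$ in $I$, and negative at some point of
$I$ to its right. Consequently there is an interval $(y,z)\subset I$ on which
$e>0$, with $e(z)=0$. Increasing $y$ if necessary, we may assume that $(y,z)$ lies
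in a single $\Om_i$. On $(y,z)$ the function $G_i(p^k)-G_i(p^{k-1})$ is positive,
and its derivative $J^k-J^{k-1}$ is positive a.e. Yet it vanishes at $z$, which is
absurd. Hence $J^k\le M$. Reversing all signs gives $J^k\ge-M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_regularity}]
Fix a polynomial $q$ with $q(x_i)=q_i$ for $1\le i<N$, and define $p^0$ by
\[
G_i(p^0)=\varphi_i(u_0)+hq\qquad\text{on }\Om_i .
\]
Since $\varphi_i(u_0(x_i^-))=F_i(q_i)$ and $\varphi_{i+1}(u_0(x_i^+))=F_{i+1}(q_i)$,
both one-sided limits of $p^0$ at $x_i$ equal $q_i$. So $p^0\in H^1(\Om)$, and
$J^0=\partial_x\varphi_i(u_0)+h\,\partial_xq$ on $\Om_i$.

Let $R$ be an upper bound for $|q|$ on $\Om$ and for all the $|\pi_i|$. Then
\[
G_i(-R)=-hR\le G_i(p^0)\le\varphi_i(1)+hR=G_i(R),
\]
so $|p^0|\le R$. Moreover
$|\varphi_i(\theta_i(p^0))-\varphi_i(u_0)|=h|q-p^0|\le2hR$. Thus \eqref{init} holds,
and the proof of Theorem~\ref{thm_existence} applies. Lemma~\ref{maxflux} gives
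$|J_h|\le\max_i\|\partial_x\varphi_i(u_0)\|_{L^\infty(\Om_i)}
+h\|\partial_xq\|_{L^\infty(\Om)}$, and this bound passes to the weak limit $J[u]$.
\end{proof}

\section{A uniqueness result}\label{uniqueness}

We first note that a bounded flux solution $u$ is continuous in time. Products of a
function of $t$ and a function of $x$, used in point 4, give \eqref{integrated} for
a.e.\ $t$. By the Arzel\`a--Ascoli theorem applied to the functions
$\varphi_i(u(t))$, almost all $u(t)$ lie in a fixed compact subset of $L^2(\Om)$.
On this set weak and strong convergence agree, and the right-hand side of
\eqref{integrated} is continuous in $t$. So $u$ has a representative in
$C([0,T];L^2(\Om))$ which satisfies \eqref{integrated} for all $t$, and in
particular $u(0)=u_0$. We always use this representative. Being bounded, it belongs
to $C([0,T];L^r(\Om))$ for $1\le r<\infty$.

\begin{thm}[$L^1$-contraction for bounded flux solutions]\label{thm_contraction}
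Let $u,v$ be bounded flux solutions with initial data $u_0,v_0$. Then, for all
$t\in[0,T]$,
\begin{equation}\label{contract}
\int_\Om\phi\,(u(t)-v(t))^\pm\le\int_\Om\phi\,(u_0-v_0)^\pm .
\end{equation}
\end{thm}

With Theorem~\ref{thm_regularity}, this gives the following.

\begin{coro}[Uniqueness of the bounded flux solution]\label{cor}
For each regular $u_0$ there is exactly one bounded flux solution. It belongs to
$C([0,T];L^r(\Om))$ for $1\le r<\infty$, and
$\|J[u]\|^2_{L^2(\Qq)}\le\Lambda C_0$.
\end{coro}

For $y\in\Gamma$ and $0<\eps<\frac12\min_i|\Om_i|$, set
\[
\chi_{y,\eps}(x)=\Big(1-\frac{|x-y|}\eps\Big)^+,\qquad
\zeta_\eps=1-\sum_{y\in\Gamma}\chi_{y,\eps}.
\]
If $f$ is Lipschitz on each $\Om_i$ and $\partial_xf$ is taken rock by rock, put
\[
D_{y,\eps}f:=-\int_\Om\partial_xf\,\partial_x\chi_{y,\eps}
=\frac{f(y-\eps)-f(y^-)}\eps+\frac{f(y+\eps)-f(y^+)}\eps .
\]
The next lemma is the usual comparison inequality away from the interfaces.

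\begin{lem}\label{kato}
Let $u,v$ be bounded flux solutions and $W=\varphi(u)-\varphi(v)$. For every
nonnegative $\omega\in C_c^\infty(0,T)$,
\begin{equation}\label{eq_kato}
\int_\Qq\phi\,(u-v)^+\zeta_\eps\,\omega'
\ \ge\ \sum_{y\in\Gamma}\int_0^T\omega\,D_{y,\eps}(W^+)\,dt .
\end{equation}
\end{lem}

\begin{proof}
Let $H_\delta(r)=\min(r^+/\delta,1)$. For $\mu,\nu\in[0,1]$ define, rock by rock,
\[
A(\mu,\nu)=\int_\nu^\mu H_\delta(\varphi(r)-\varphi(\nu))\,dr,\qquad
B(\mu,\nu)=\int_\nu^\mu H_\delta(\varphi(\mu)-\varphi(r))\,dr .
\]
Then $\partial_\mu A=-\partial_\nu B=H_\delta(\varphi(\mu)-\varphi(\nu))$, so $A$ is
convex in $\mu$ and $B$ is convex in $\nu$. Both converge boundedly to
$(\mu-\nu)^+$ as $\delta\to0$.

For two times $t,s$, put $Z=\varphi(u(t))-\varphi(v(s))$ and
$\chi=\zeta_\eps H_\delta(Z)$. Since $\zeta_\eps$ vanishes on $\Gamma$, we have
$\chi\in H^1(\Om)$. For $0<\tau<\min(t,s)$, convexity and \eqref{integrated} give
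\begin{align*}
\int_\Om\phi\,\zeta_\eps\big[A(u(t),v(s))-A(u(t-\tau),v(s))\big]
&\le-\int_\Om\Big(\int_{t-\tau}^tJ[u]\Big)\partial_x\chi,\\
\int_\Om\phi\,\zeta_\eps\big[B(u(t),v(s))-B(u(t),v(s-\tau))\big]
&\le\int_\Om\Big(\int_{s-\tau}^sJ[v]\Big)\partial_x\chi .
\end{align*}
Add these inequalities and multiply by $-\xi(t,s)/\tau$, where
$0\le\xi\in C_c^\infty((0,T)^2)$. Integrate in $(t,s)$, move the difference
quotients onto $\xi$, and let $\tau\to0$. With $A$ and $B$ evaluated at
$(u(t),v(s))$, and integrals over $\Om\times(0,T)^2$, we obtain
\[
\int\phi\,\zeta_\eps\,(A\,\partial_t\xi+B\,\partial_s\xi)
\ \ge\ \int\xi\,\partial_xZ\,\partial_x\chi
\ \ge\ \int\xi\,H_\delta(Z)\,\partial_xZ\,\partial_x\zeta_\eps ,
\]
the last step because $H_\delta$ is nondecreasing. Letting $\delta\to0$ gives
\[
\int\phi\,\zeta_\eps\,(u(t)-v(s))^+(\partial_t\xi+\partial_s\xi)
\ \ge\ \sum_{y\in\Gamma}\int_0^T\!\!\int_0^T\xi\,D_{y,\eps}(Z^+)\,dt\,ds .
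\]
Take $\xi=\omega(t)\rho_m(t-s)$, where $(\rho_m)$ is a sequence of mollifiers, so
that $\partial_t\xi+\partial_s\xi=\omega'(t)\rho_m(t-s)$. The quantity
$D_{y,\eps}(Z^+)$ is a Lipschitz function of the values of $\varphi(u(t))$ and
$\varphi(v(s))$ at $y^\pm$ and $y\pm\eps$, which are bounded measurable functions
of time. Continuity of translations in $L^1$ therefore gives \eqref{eq_kato} as
$m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_contraction}]
Fix $y=x_i\in\Gamma$. By \eqref{K}, for a.e.\ $t$ there are $q,q'\in\R$ with
\[
W(y^-,t)=F_i(q)-F_i(q'),\qquad W(y^+,t)=F_{i+1}(q)-F_{i+1}(q').
\]
These two numbers are both nonnegative or both nonpositive. Let $\sigma(t)=1$ if
their sum is positive, and $\sigma(t)=0$ otherwise. Then $W^+\ge\sigma W$
everywhere, with equality at $y^-$ and $y^+$. Together with \eqref{integrated},
this gives
\[
D_{y,\eps}(W^+)\ \ge\ \sigma\,D_{y,\eps}W=\sigma\,m_\eps',\qquad\text{where }
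m_\eps(t)=\int_\Om\phi\,(u(t)-v(t))\,\chi_{y,\eps} .
\]
As $\eps\to0$ we have $m_\eps\to0$ uniformly, while
$|m_\eps'|\le2\|J[u]-J[v]\|_{L^\infty(\Qq)}$. So $m_\eps'\to0$ weakly-$\star$ in
$L^\infty(0,T)$, and $\int_0^T\omega\,\sigma\,m_\eps'\to0$. Letting $\eps\to0$ in
\eqref{eq_kato}, we find that $\int_\Qq\phi\,(u-v)^+\omega'\ge0$ for all
$\omega\ge0$. Hence the continuous function $t\mapsto\int_\Om\phi\,(u(t)-v(t))^+$ is
nonincreasing. Exchanging $u$ and $v$ gives the other inequality.
\end{proof}

Regular data are $L^1$-dense among all data. Indeed, every $[0,1]$-valued function
in $C_c^\infty(\Om\setminus\Gamma)$ is regular, since
$\tpi_i(0)\cap\tpi_{i+1}(0)\neq\emptyset$. This leads to the solution obtained as
limit of approximations (SOLA) of \cite{CGP}.

\begin{thm}[Existence and uniqueness of the SOLA]\label{thm_sola}
Let $u_0:\Om\to[0,1]$ be measurable, and let $u_{0,n}$ be regular data converging
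to $u_0$ in $L^1(\Om)$. The corresponding bounded flux solutions $u_n$ converge in
$C([0,T];L^r(\Om))$, $1\le r<\infty$, to a weak solution $u$ of \eqref{P}. Any two
solutions obtained in this way satisfy \eqref{contract}. In particular, $u$ depends
only on $u_0$.
\end{thm}

\begin{proof}
By \eqref{contract}, $(u_n)$ is a Cauchy sequence in $C([0,T];L^1(\Om))$. Since
$0\le u_n\le1$, it converges to some $u$ in $C([0,T];L^r(\Om))$ for every finite
$r$. The fluxes $J[u_n]$ are bounded in $L^2(\Qq)$ by Corollary~\ref{cor}. By
Lemma~\ref{limit}, $u$ satisfies points 1--3 and $J[u_n]\rightharpoonup J[u]$.
Point 4 and the inequalities \eqref{contract} then pass to the limit.
\end{proof}

As in \cite{CGP}, uniqueness among all weak solutions is not claimed.

\begin{thebibliography}{99}

\bibitem{AL} H.~W. Alt and S.~Luckhaus, Quasilinear elliptic-parabolic differential
equations, \emph{Math. Z.} 183 (1983), 311--341.

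\bibitem{ACM} B.~Andreianov, C.~Canc\`es and A.~Moussa, A nonlinear time compactness
result and applications to discretization of degenerate parabolic-elliptic PDEs,
\emph{J. Funct. Anal.} 273 (2017), 3633--3670.

\bibitem{BPvD} M.~Bertsch, R.~Dal Passo and C.~J. van Duijn, Analysis of oil
trapping in porous media flow, \emph{SIAM J. Math. Anal.} 35 (2003), 245--267.

\bibitem{BCH} K.~Brenner, C.~Canc\`es and D.~Hilhorst, Finite volume approximation
for an immiscible two-phase flow in porous media with discontinuous capillary
pressure, \emph{Comput. Geosci.} 17 (2013), 573--597.

\bibitem{BS} S.~C. Brenner and L.~R. Scott, \emph{The Mathematical Theory of Finite
Element Methods}, third edition, Springer, 2008.

\bibitem{BLS} F.~Buzzi, M.~Lenzinger and B.~Schweizer, Interface conditions for
degenerate two-phase flow equations in one space dimension, \emph{Analysis} 29
(2009), 299--316.

\bibitem{Can08} C.~Canc\`es, Nonlinear parabolic equations with spatial
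discontinuities, \emph{NoDEA Nonlinear Differential Equations Appl.} 15 (2008),
427--456.

\bibitem{Can09} C.~Canc\`es, Finite volume scheme for two-phase flows in
heterogeneous porous media involving capillary pressure discontinuities,
\emph{ESAIM: M2AN} 43 (2009), 973--1001.

\bibitem{CGP} C.~Canc\`es, T.~Gallou\"et and A.~Porretta, Two-phase flows involving
capillary barriers in heterogeneous porous media, \emph{Interfaces Free Bound.} 11
(2009), 239--258. Numbering refers to arXiv:1005.5634.

\bibitem{CP} C.~Canc\`es and M.~Pierre, An existence result for multidimensional
immiscible two-phase flows with discontinuous capillary pressure field,
\emph{SIAM J. Math. Anal.} 44 (2012), 966--992.

\bibitem{vDMdN} C.~J. van Duijn, J.~Molenaar and M.~J. de Neef, The effect of
capillary forces on immiscible two-phase flow in heterogeneous porous media,
\emph{Transp. Porous Media} 21 (1995), 71--93.

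\bibitem{EEM} G.~Ench\'ery, R.~Eymard and A.~Michel, Numerical approximation of a
two-phase flow problem in a porous medium with discontinuous capillary forces,
\emph{SIAM J. Numer. Anal.} 43 (2006), 2402--2422.

\bibitem{EGHM} R.~Eymard, C.~Guichard, R.~Herbin and R.~Masson, Gradient schemes for
two-phase flow in heterogeneous porous media and Richards equation,
\emph{Z. Angew. Math. Mech.} 94 (2014), 560--585.

\bibitem{Mou} A.~Moussa, Some variants of the classical Aubin--Lions lemma,
\emph{J. Evol. Equ.} 16 (2016), 65--93.

\bibitem{Otto} F.~Otto, $L^1$-contraction and uniqueness for quasilinear
elliptic-parabolic equations, \emph{J. Differential Equations} 131 (1996), 20--38.

\end{thebibliography}

\end{document}
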